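\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\mg}{\mathfrak m}
\newcommand{\pg}{\mathfrak p}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\st}{\mathrm{st}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\title{Matrix factorizations of modules of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which matrix factorizations of an isolated hypersurface singularity come from modules of a given dimension. The only obstruction lies in the Grothendieck group, so the least possible rank depends on the dimension by a factor of at most $2$. This refutes the bound $2^{n-\dim M}$ put forward conditionally by Polishchuk. For quadrics we compute the least rank in every dimension. For even $n$ we write down a module of length $n+2$ whose factorization has rank $2^{n/2+1}$, where the predicted minimum is $2^n$.
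\end{abstract}
\maketitle

Let $R=k[[x_1,\ldots,x_n]]$, with maximal ideal $\mg$, and let $S=R/(\w)$, where $0\ne\w\in\mg^2$. By Eisenbud \cite{Eis}, the minimal $S$-free resolution of a finitely generated module $M$ is eventually given by a reduced matrix factorization $M^{\st}$ of $\w$. Counting both parities, its rank is
$$\rk M^{\st}=\beta^S_i(M)+\beta^S_{i+1}(M),\qquad i\gg0.$$

Polishchuk's paper \cite{P} ends with two lower bounds for such ranks. The first comes from his Lefschetz formula: a $\Z/2$-equivariant factorization of an even isolated singularity has rank at least $2^{\lceil n/2\rceil}$, unless its fiber at the origin has zero class in the representation ring. The conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} predicts the same bound for every nonzero reduced factorization of every isolated singularity (see \cite{Er} for an account).

The second bound involves the Krull dimension $d(M)$ of a module of infinite projective dimension:
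\begin{equation}\label{pred}
\rk M^{\st}\ge 2^{\,n-d(M)}.
\end{equation}
It is stated in the last Remarks of \cite{P} as a consequence of a conjecture of Avramov and Buchweitz \cite[Conj.\ 7.5]{AB}. It is the stable analog of the total rank inequality over $R$, which Walker \cite{W} proved in characteristic different from $2$. For modules of finite length it says that the residue field is extremal. Iyengar and Walker \cite{IW} have since disproved \cite[Conj.\ 7.5]{AB}, over Artinian complete intersections of codimension at least $8$.

The present paper determines how the rank actually depends on $d(M)$. It does not settle the Buchweitz--Greuel--Schreyer conjecture, which is the harder of the two questions. It shows that, up to a factor of $2$, the second question reduces to the first.

The Grothendieck group of matrix factorizations of $\w$ is $\overline G=G_0(S)/\Z[S]$. Let $F_j\subset\overline G$ be the subgroup generated by the modules of dimension at most $j$.

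\begin{thm}\label{main}
Let $\w$ be an isolated singularity and let $0\le j\le n-1$. For a nonzero reduced matrix factorization $\bar A$ of $\w$ the following are equivalent:

\noindent (i) $\bar A\simeq M^{\st}$ for a module with $d(M)\le j$;

\noindent (ii) $\bar A\simeq M^{\st}$ for a Cohen--Macaulay module with $d(M)=j$, which can be taken to be cyclic if $j\le n-3$;

\noindent (iii) $[\bar A]\in F_j$.
\end{thm}

The class of $\bar A\oplus\bar A[1]$ is zero. So for $n\ge3$ this factorization always comes from an Artinian quotient ring of $S$. Let $\rho(\w)$ be the least rank of a nonzero reduced factorization. Let $\rho_j(\w)$ be the least value of $\rk M^{\st}$ over modules of dimension $j$ and infinite projective dimension. Then
\begin{equation}\label{two}
\rho(\w)\le\rho_j(\w)\le2\rho(\w)\qquad\text{for all }j.
\end{equation}
Both extremes occur for quadrics.

\begin{thm}\label{quadric}
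Let $\w$ be a nondegenerate quadratic form in $n\ge2$ variables, where $\operatorname{char}k\ne2$, and let $m=\lfloor n/2\rfloor$.

\noindent (i) One has $\rho_j(\w)=2^{\lceil n/2\rceil}$ for $j\ge m$, and $\rho_j(\w)=2^{\lceil n/2\rceil+1}$ for $j<m$. In particular, \eqref{pred} fails in dimension $j$ exactly when $j\le m-2$.

\noindent (ii) For $n=2m$, the value $\rho_0(\w)$ is attained by a graded module with Hilbert series $(m+1)(1+t)$.
\end{thm}

In Section \ref{range-sec} we show that \eqref{pred} is true for isolated singularities when $n-d(M)\le3$. We also show that it fails for every $\w$ once $n\ge8$ and $\operatorname{char}k\ne2$.

The tools used for Theorem \ref{main} are known. The main one is Thomason's classification of dense subcategories \cite{Th}. It has been applied to categories of Cohen--Macaulay modules by Matsui \cite{Ma} and Puthenpurakal \cite{Pu}. The density statement we need goes back to Takahashi \cite{Ta} and Dyckerhoff \cite{Dy}. Passing from complexes to modules of finite length is an idea of Roberts and Srinivas \cite{RS}, who worked with finite projective dimension. Cyclic modules are obtained from Bourbaki sequences, as in Herzog and K\"uhl \cite{HK}. The module in Theorem \ref{quadric}(ii) is constructed directly, without these tools.

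\medskip
\noindent{\it Convention}. The field $k$ is algebraically closed, and all modules are finitely generated. We identify the homotopy category of matrix factorizations of $\w$ with the quotient $\DD$ of $D^b(S)$ by the perfect complexes \cite{Bu,Or}. In $\DD$ one has $X[2]\simeq X$ for every $X$.

\section{Modules with a prescribed factorization}

\subsection{From complexes to modules}

Fix $0\le j\le n-1$. Let $\TT_j\subset\DD$ be the full subcategory of objects isomorphic to a complex whose cohomology has dimension at most $j$. In this subsection the singularity need not be isolated.

\begin{lem}\label{module}
Every nonzero object of $\TT_j$ is isomorphic to a Cohen--Macaulay module of dimension $j$.
\end{lem}

\begin{proof}
Let $X\in D^b(S)$ have cohomology supported on a closed set $Z$ of dimension at most $j$. By a standard application of the Artin--Rees lemma, $X$ is quasi-isomorphic to a bounded complex of modules supported on $Z$. The ring $S$ is Cohen--Macaulay, so these modules are killed by an $S$-regular sequence $f$ of length $n-1-j$. Thus $X$ is a complex over the $j$-dimensional Cohen--Macaulay ring $\overline S=S/(f)$.

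Choose an $\overline S$-free resolution $P\to X$. For large $i$ the module $M=\coker(P_{i+1}\to P_i)$ is zero or maximal Cohen--Macaulay over $\overline S$, and there is an exact triangle
$$P_{<i}\to X\to M[i]\to.$$
The complex $P_{<i}$ is perfect over $S$, because $\overline S$ is. Taking $i$ even gives $X\simeq M$ in $\DD$.
\end{proof}

\begin{lem}\label{cyclic}
If $j\le n-3$, the module in Lemma \ref{module} can be chosen cyclic.
\end{lem}

\begin{proof}
Let $M$ be as in Lemma \ref{module}. Let $T$ be the quotient of $S$ by a regular sequence of length $n-3-j$ that kills $M$. Then $T$ is Cohen--Macaulay of dimension $j+2$, and $T=0$ in $\DD$.

The third syzygy $N$ of $M$ over $T$ is maximal Cohen--Macaulay, and $N\simeq M[-3]$ in $\DD$. In particular $N\ne0$. The open set $V=\operatorname{Spec}T\setminus\operatorname{Supp}M$ contains all primes of height at most $1$. On $V$ the resolution of $M$ is exact, so $N$ is a vector bundle there, of constant rank $r\ge1$ and with trivial determinant.

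We claim that there are $r-1$ elements of $N$ whose images are linearly independent in the fiber at every prime of height at most $1$. Suppose that $a\le r-2$ such elements have been found, and let $N'$ be the quotient of $N$ by them. Then $N'$ is locally free of rank at least $2$ on an open set containing these primes. We need an element of $N'$ that vanishes in none of the corresponding fibers.

A general $k$-linear combination $s$ of generators of $N'$ is nonzero in the fibers at the minimal primes. Hence it vanishes at only finitely many primes of height $1$. A second general combination $s'$ is nonzero at those primes, and is independent of $s$ at the minimal primes. So $s$ and $s'$ are dependent at only finitely many primes of height $1$, and at each of them one of the two is nonzero. Therefore $s+\lambda s'$ works for general $\lambda\in k$. This proves the claim.

We obtain an exact sequence
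\begin{equation}\label{bourbaki}
0\to T^{r-1}\to N\to C\to0.
\end{equation}
The first map is injective because it is so at the minimal primes. On an open set $V'\subset V$ containing all primes of height at most $1$ we have $C\simeq\det N\simeq\OO$. By \eqref{bourbaki}, $\operatorname{depth}C_\pg\ge\operatorname{ht}\pg-1$ for every prime $\pg$, so $C$ has no associated primes outside $V'$. Consequently
$$C\to\Gamma(V',C)\simeq\Gamma(V',\OO)=T$$
is injective. Its image is an ideal $I$ such that $T/I$ is supported outside $V'$. Thus $\dim T/I\le j$.

In $\DD$ we have
$$T/I\simeq I[1]\simeq N[1]\simeq M[-2]\simeq M,$$
so $T/I\ne0$. Finally, $\operatorname{depth}I\ge j+1$ gives $\operatorname{depth}T/I\ge j$. Hence $T/I$ is Cohen--Macaulay of dimension $j$.
\end{proof}

\begin{lem}\label{cone}
$\TT_j$ is a triangulated subcategory of $\DD$.
\end{lem}

\begin{proof}
It is closed under shifts. Let $X,Y\in D^b(S)$ have cohomology of dimension at most $j$, and let $\phi:X\to Y$ be a morphism in $\DD$. Since $S$ is Gorenstein, the map
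$$\Hom_{D^b(S)}(X,Y[i])\to\Hom_{\DD}(X,Y[i])$$
is bijective for $i\gg0$ (see \cite[Sec.\ 6.3]{Bu}). Take $i$ even and compose $\phi$ with an isomorphism $Y\simeq Y[i]$ in $\DD$. The composite lifts to a morphism $X\to Y[i]$ in $D^b(S)$. The cone of this lift has cohomology of dimension at most $j$, and in $\DD$ it is isomorphic to the cone of $\phi$.
\end{proof}

\subsection{The obstruction in the Grothendieck group}

Thomason's theorem \cite[Thm.\ 2.1]{Th} says the following. Let $\TT$ be a strictly full triangulated subcategory of an essentially small triangulated category $\DD$. Assume that every object of $\DD$ is a direct summand of an object of $\TT$. Then an object lies in $\TT$ if and only if its class lies in the image of $K_0(\TT)\to K_0(\DD)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be an object of $\DD$. Since the singularity is isolated, $\Hom_\DD(X,X)$ has finite length. It is therefore killed by a system of parameters $f_1,\ldots,f_{n-1}$ of $S$. Each $f_i$ acts by zero on every direct sum of shifts of $X$. Taking cones one at a time, we get
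$$X\otimes_SK(f_1,\ldots,f_{n-1})\simeq\bigoplus_iX[i]^{\oplus\binom{n-1}{i}}\quad\text{in }\DD,$$
where $K$ denotes the Koszul complex. The left side has cohomology of finite length. So $X$ is a summand of an object of $\TT_0\subset\TT_j$.

By Lemma \ref{cone}, Thomason's theorem applies to $\TT_j$. The image of $K_0(\TT_j)$ in $K_0(\DD)=\overline G$ is $F_j$. Thus (iii) implies $\bar A\in\TT_j$, and then Lemmas \ref{module} and \ref{cyclic} give (ii). The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii) are immediate.
\end{proof}

\section{Quadrics}

In this section $\w$ and $m$ are as in Theorem \ref{quadric}. Let $L$ be a maximal isotropic subspace, so that $\dim L=m$. The factorization $\bar E=\OO_L^{\st}$ is a Koszul factorization of rank $2^{n-m}=2^{\lceil n/2\rceil}$.

By Kn\"orrer periodicity \cite{Kn}, $\DD$ is equivalent to the category of factorizations of $xy$ for even $n$, and of $x^2$ for odd $n$. This gives the following description.

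For even $n$, every object has the form $\bar E^{\oplus a}\oplus\bar E[1]^{\oplus b}$. Here $\overline G=\Z\cdot[\bar E]\simeq\Z$, and the $\Z/2$-graded space $\Hom^*_\DD(\bar E,\bar E)$ has total dimension $1$.

For odd $n$, every object has the form $\bar E^{\oplus a}$, and $[\bar E]$ generates $\overline G\simeq\Z/2$.

\subsection{The dimension filtration}

\begin{lem}\label{filtration}
One has $F_j=0$ for $j<m$, and $F_j=\overline G$ for $j\ge m$.
\end{lem}

\begin{proof}
The second assertion holds because $[\OO_L]$ generates $\overline G$.

Let $j<m$. The ring $S$ is the completion of its associated graded ring. Specialization to the tangent cone, followed by completion, gives an additive endomorphism
$$[M]\mapsto[\widehat{\gr_\mg M}]$$
of $G_0(S)$. It fixes the generators $[S]$ and $[\OO_L]$, so it is the identity. Since $\gr_\mg M$ has the same dimension as $M$, the group $F_j$ is generated by completions of graded modules of dimension at most $j$.

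Such a module defines a sheaf of dimension at most $j-1$ on the projective quadric $Q$, and $j-1<\frac12\dim Q$. For $b<\frac12\dim Q$ the Chow group $CH_b(Q)$ is generated by a linear subspace. Moreover, $CH_b(Q)$ surjects onto the $b$th quotient of the dimension filtration of $G_0(Q)$ (see \cite[Ex.\ 15.1.5]{Fu}). The graded modules with zero associated sheaf have finite length. It follows that $F_j$ is generated by the classes $[\OO_{L'}]$, where $L'$ is an isotropic subspace with $0\le\dim L'\le j$.

Each such $L'$ is a hyperplane in a larger isotropic subspace $L''$. The exact sequence
$$0\to\OO_{L''}\to\OO_{L''}\to\OO_{L'}\to0$$
shows that $[\OO_{L'}]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric}(i)]
Combine Theorem \ref{main} with Lemma \ref{filtration}. For $j\ge m$ every factorization occurs, and the smallest is $\bar E$. For $j<m$ exactly those of class zero occur, and the smallest is $\bar E\oplus\bar E[1]$.

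For $j\ge m$ we have $n-j\le\lceil n/2\rceil$, so \eqref{pred} holds. For $j<m$ it fails precisely when $n-j>\lceil n/2\rceil+1$, that is, when $j\le m-2$.
\end{proof}

\subsection{A module of length $n+2$}

The argument above gives no control on the length of the module. We now construct a small one.

Let $n=2m$ and $\w=\sum_{i=1}^mx_iy_i$. On $\Lambda=\bigwedge^\bullet(k^m)$, let $\theta_i$ be exterior multiplication by the $i$th basis vector, and let $\iota_i$ be contraction with the dual vector. For $z\in k^n$ put
$$c(z)=\sum_i\bigl(x_i(z)\theta_i+y_i(z)\iota_i\bigr),\qquad\text{so that}\qquad c(z)^2=\w(z).$$

Fix $e\in k^n$ with $\w(e)=1$, and write $\varepsilon=c(e)$. The Clifford relations show that conjugation by $\varepsilon$ preserves $c(k^n)$. Choose $\lambda_1,\ldots,\lambda_m\in k$ such that no nonempty subfamily has sum zero. Define vectors $z_{ab}\in k^n$, for $0\le a,b\le m$, by
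\begin{equation}\label{matrix}
c(z_{ii})=\varepsilon,\qquad c(z_{i0})=\iota_i,\qquad c(z_{0i})=\lambda_i\,\varepsilon\theta_i\varepsilon\qquad(1\le i\le m),
\end{equation}
and let all the other $z_{ab}$ be zero.

Let $M$ have basis $u_0,\ldots,u_m$ in degree $0$ and $v_0,\ldots,v_m$ in degree $1$. A linear form $\ell$ acts by
$$\ell\cdot u_b=\sum_a\ell(z_{ab})\,v_a,\qquad\ell\cdot v_a=0.$$
Then $\mg^2M=0$, so $M$ is an $S$-module.

\begin{proof}[Proof of Theorem \ref{quadric}(ii)]
Let $\bar E'$ be the factorization on $\Lambda^*\otimes R$ whose differential is the transpose of $\sum(x_i\theta_i+y_i\iota_i)$. It is reduced of rank $2^m$, so it is $\bar E$ or $\bar E[1]$. Hence the number of indecomposable summands of $M^{\st}$ equals $\dim\Hom^*_\DD(\bar E',M)$.

The $2$-periodic complex $\bar E'\otimes_RS$ is a complete resolution of the module corresponding to $\bar E'$. So $\Hom^*_\DD(\bar E',M)$ is the cohomology of $\Lambda\otimes M$ with differential $\sum(\theta_i\otimes x_i+\iota_i\otimes y_i)$. The only nonzero component of this differential is the square block matrix
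$$\Phi=\bigl(c(z_{ab})\bigr):\Lambda\otimes M_0\to\Lambda\otimes M_1.$$
Therefore the cohomology has dimension $2\dim\ker\Phi$.

By \eqref{matrix}, a vector $\sum\psi_b\otimes u_b$ lies in $\ker\Phi$ if and only if
$$\iota_i\psi_0+\varepsilon\psi_i=0\quad(1\le i\le m),\qquad\sum_{i=1}^m\lambda_i\,\varepsilon\theta_i\varepsilon\,\psi_i=0.$$
Since $\varepsilon^2=1$, the first equations give $\psi_i=-\varepsilon\iota_i\psi_0$. The last equation then becomes
$$\sum_{i=1}^m\lambda_i\,\theta_i\iota_i\,\psi_0=0.$$
This operator is diagonal in the monomial basis of $\Lambda$. Its eigenvalue on the monomial indexed by $J\subset\{1,\ldots,m\}$ is $\sum_{i\in J}\lambda_i$, which is zero only for $J=\emptyset$.

Thus $\dim\ker\Phi=1$. So $M^{\st}$ has two indecomposable summands, and its rank is $2^{m+1}$.
\end{proof}

\begin{rems}
1. For $n=4$ this is a module of length $6$ over $k[[x_1,y_1,x_2,y_2]]/(x_1y_1+x_2y_2)$. Its Betti numbers are eventually equal to $4$, while those of $k$ are eventually equal to $8$.

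\noindent
2. Let $M$ be a graded module killed by a form of even degree, with Hilbert series $e_M(t)/(1-t)^{d(M)}$. As observed in \cite{P}, the involution $x\mapsto-x$ acts on the fiber of $M^{\st}$ with supertrace $2^{n-d(M)}e_M(-1)$. So \eqref{pred} does hold for such modules when $e_M(-1)\ne0$. Our module has $e_M(t)=(m+1)(1+t)$, which shows that this nonvanishing condition cannot be dropped.
\end{rems}

\section{Arbitrary hypersurfaces}\label{range-sec}

Theorem \ref{quadric} gives a counterexample to \eqref{pred} for every value $n-d(M)\ge4$. The remaining values are elementary.

\begin{prop}
Let $\w$ be an isolated singularity with $n\ge3$. Then \eqref{pred} holds for all modules of infinite projective dimension with $n-d(M)\le3$.
\end{prop}

\begin{proof}
The ring $S$ is a normal domain. Let $N$ and $N'$ be two consecutive high syzygies of $M$. They are reflexive and not free, and
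$$\rk M^{\st}=2(\operatorname{rank}_SN+\operatorname{rank}_SN')\ge4.$$
This settles the case $n-d(M)\le2$. If $n-d(M)=3$, then $M$ is supported in codimension $2$ in $\operatorname{Spec}S$. Hence $N$ and $N'$ have trivial divisor class. A reflexive module of rank $1$ with trivial class is free. So both ranks are at least $2$, and $\rk M^{\st}\ge8$.
\end{proof}

Next we show that the failure of \eqref{pred} is not special to quadrics. We use the Lefschetz element of Iyengar and Walker \cite[Sec.\ 2]{IW}. Let $\operatorname{char}k\ne2$ and $n\ge8$, and put $\omega=\sum_{a=1}^4e_{2a-1}\wedge e_{2a}$. They prove that multiplication by $\omega$ on $\bigwedge^\bullet(k^n)$ satisfies
\begin{equation}\label{lef}
\dim\ker\omega+\dim\coker\omega=2^n-2^{n-6}.
\end{equation}
For $\w\in\mg^3$, the cone in the proof below is essentially the complex they construct. Lemmas \ref{cyclic} and \ref{cone} turn it into a cyclic module of finite length.

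\begin{prop}
Assume that $\operatorname{char}k\ne2$ and $n\ge8$. For every nonzero $\w\in\mg^2$ there is an Artinian quotient ring $M$ of $S$ such that
$$0<\rk M^{\st}\le2^n-2^{n-6}.$$
\end{prop}

\begin{proof}
Write $\w=\sum_ix_iw_i$ with $w_i=\sum_lx_lw_{il}$. Let $\theta_i$ and $\iota_i$ now denote multiplication and contraction on $\bigwedge^\bullet(k^n)$. Then $k^{\st}$ is $\bigwedge^\bullet(k^n)\otimes R$ with differential $\delta=\sum(x_i\iota_i+w_i\theta_i)$.

We have $\delta\iota_i+\iota_i\delta=w_i$ and $\delta\theta_l+\theta_l\delta=x_l$. So the operators $\eta_i=\iota_i-\sum_lw_{il}\theta_l$ anticommute with $\delta$. Consider the closed even endomorphism
$$\phi=\sum_{a=1}^4\eta_{2a-1}\eta_{2a}-\lambda.$$
We choose $\lambda\in k$ so that the restriction $\phi|_0$ to the origin is not invertible.

The map $\phi|_0$ has components of exterior degree $-2$, $0$ and $2$. The first of them is, up to sign, the transpose of multiplication by $\omega$. The rank of a filtered map is at least the rank of its leading term. So \eqref{lef} gives
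$$0<\dim\ker\phi|_0+\dim\coker\phi|_0\le2^n-2^{n-6}.$$
Since $k^{\st}$ is reduced, the middle quantity is the rank of the reduced factorization representing the cone of $\phi$. This cone lies in $\TT_0$ by Lemma \ref{cone}. By Lemma \ref{cyclic} it is isomorphic to a cyclic module of finite length.
\end{proof}

\end{document}
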